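# A one-step proof of the Khukhro–Makarenko theorem with the sharp bound for the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Khukhro–Makarenko theorem by a single extremal choice, without iterating over the variables of the identity. The argument also gives the best possible estimate: if a normal subgroup of index $n$ satisfies an outer commutator identity of weight $t$, then so does a characteristic subgroup of index at most $n^t$.

*Key words*: characteristic subgroups, outer commutator identities, filtrations.

---

Let $N$ be a subgroup of finite index $n$ in a group $G$. One often needs to trade $N$ for a more symmetric subgroup without losing too much in the index. Two facts of this kind are well known:

- the conjugates of $N$ intersect in a normal subgroup of index at most $n!$;
- if $N$ is abelian, then $G$ has a characteristic abelian subgroup of index at most $n^2$ (see [ChD89] for finite groups and [PSz02] for the general case).

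Apart from the bound, the second fact is a special case of the following one.

**Khukhro–Makarenko Theorem** ([KhM07]). *An outer commutator identity that holds in some finite-index subgroup of a group also holds in some characteristic finite-index subgroup.*

Here an *outer commutator of weight* $t$ is a word $w(x_1,\dots,x_t)$ obtained by placing commutator brackets in the sequence $x_1,\dots,x_t$, and the corresponding identity is $w=1$. For instance, $[[x_1,x_2],x_3]=1$ defines nilpotency of class at most two, and $[[x_1,x_2],[x_3,x_4]]=1$ defines metabelian groups.

The simplest proof known to us is due to Klyachko and Melnikova [KlM09]. They also showed that, for normal $N$, the new subgroup $H$ can be chosen invariant under all surjective endomorphisms and such that
$$
\log_2|G:H|\le f^{t-1}(\log_2 n),\qquad\text{where } f(x)=x(x+1) \tag{1}
$$
and $f^{t-1}$ denotes the iterate. Their argument deals with the variables of $w$ one at a time. Each of its $t$ stages produces two new subgroups and a new estimate. The generalisations in [KhKMM09] and [KlMi15] use the same construction.

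The proof below has no such stages. We define $H$ by one formula, and one index computation replaces the recursive estimates. The resulting bound, $|G:H|\le n^t$, is simpler and stronger than (1).

&nbsp;

Fix $G$ and $w$. For normal subgroups $X_1,\dots,X_t$ of $G$, let $w(X_1,\dots,X_t)$ be the subgroup generated by all values $w(x_1,\dots,x_t)$ with $x_i\in X_i$. Only two standard properties are needed:

1) $w(X_1,\dots,X_t)$ is normal in $G$ and is monotone in each argument;
2) $w(\dots,XY,\dots)=w(\dots,X,\dots)\,w(\dots,Y,\dots)$ for normal subgroups $X$ and $Y$.

The first is clear. For the second, note that $[\langle S\rangle,\langle T\rangle]=\langle[a,b]\ ;\ a\in S,\ b\in T\rangle$ for conjugation-invariant sets $S$ and $T$. So $w(X_1,\dots,X_t)$ is an iterated commutator subgroup, and the rule $[XY,Z]=[X,Z][Y,Z]$ applies.

Let $k$ be a positive integer. A *$k$-chain* is a sequence $A=(A_0\subseteq A_1\subseteq\dots)$ of normal subgroups of $G$ whose *cost* $\|A\|=\prod_i|G:A_i|$ is finite and such that
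$$
w(A_{i_1},\dots,A_{i_t})=1\quad\text{whenever the arithmetic mean of } i_1,\dots,i_t \text{ is less than } k.
$$
In particular, $A_{k-1}$ satisfies the identity $w=1$. Also, deleting the first $k$ terms of a $(k+m)$-chain leaves an $m$-chain.

**Lemma.** *If $A$ is a $k$-chain and $B$ is an $m$-chain, then the subgroups*
$$
C_p=\prod_{i+j=p}(A_i\cap B_j)\ \subseteq\ A_p\cap B_p
$$
*form a $(k+m)$-chain of cost at most $\|A\|\cdot\|B\|$.*

**Proof.** Clearly, $C_p\subseteq C_{p+1}$. By 2), the subgroup $w(C_{p_1},\dots,C_{p_t})$ is the product of the subgroups $w(A_{i_1}\cap B_{j_1},\dots,A_{i_t}\cap B_{j_t})$ with $i_\nu+j_\nu=p_\nu$. If the mean of the $p_\nu$ is less than $k+m$, then either the mean of the $i_\nu$ is less than $k$, or that of the $j_\nu$ is less than $m$. So all these subgroups are trivial.

Now multiply the factors of $C_p$ in order of increasing $i$. For $i\ge1$, the product of the factors preceding $A_i\cap B_j$ lies in $A_{i-1}$, so it meets this factor inside $A_{i-1}\cap B_j$. Hence
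$$
|G:C_p|\le|G:A_0\cap B_p|\prod_{i=1}^p\frac{|G:A_i\cap B_{p-i}|}{|G:A_{i-1}\cap B_{p-i}|}=\frac{\sigma_p}{\sigma_{p-1}},
\qquad\text{where }\ \sigma_p=\prod_{i+j=p}|G:A_i\cap B_j|
$$
and $\sigma_{-1}=1$. Thus $|G:C_0|\cdots|G:C_p|\le\sigma_p\le\|A\|\cdot\|B\|$ for every $p$. ∎

The required subgroup is obtained by intersecting terms of the cheapest chains.

**Theorem.** *Let $N$ be a normal subgroup of finite index $n$ in a group $G$, and let $N$ satisfy an outer commutator identity $w(x_1,\dots,x_t)=1$. Then this identity holds in a subgroup $H$ that is invariant under all surjective endomorphisms of $G$ (in particular, characteristic) and has index*
$$
|G:H|\le n^t. \tag{2}
$$
*If $N$ is not assumed normal, the same is true with $n!$ in place of $n$.*

**Proof.** The last assertion follows from the first by intersecting the conjugates of $N$, so let $N$ be normal. Put $s=n^t$. The sequence $N,\dots,N,G,G,\dots$ with $tk$ copies of $N$ is a $k$-chain of cost $s^k$. Hence the least cost $c_k$ of a $k$-chain is a positive integer, and $c_k\le s^k$. Put
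$$
H_k=\bigcap\{A_{k-1}\ ;\ A \text{ is a } k\text{-chain of cost } c_k\}.
$$
Every $H_k$ satisfies the identity $w=1$.

Suppose that $|G:H_k|>s$ for all $k$. Then, for each $k$, there are $s+1$ cheapest $k$-chains (repetitions allowed) whose terms $A_{k-1}$ intersect in a subgroup of index greater than $s$. Indeed, as long as the index is at most $s$, one more chain can increase it. The lemma merges these chains into an $(s+1)k$-chain of cost at most $c_k^{s+1}$ whose first $k$ terms all have index at least $s+1$. Deleting these terms, we get
$$
c_{sk}\le\frac{c_k^{s+1}}{(s+1)^k}\le c_k^s\Bigl(\frac{s}{s+1}\Bigr)^k,
\qquad\text{that is,}\qquad
c_{sk}^{1/(sk)}\le\Bigl(\frac{s}{s+1}\Bigr)^{1/s}c_k^{1/k}.
$$
Taking $k=1,s,s^2,\dots$, we eventually obtain $c_k<1$, which is absurd. So some $H=H_k$ satisfies (2).

Finally, let $\varphi$ be a surjective endomorphism of $G$, and let $A$ be a cheapest $k$-chain. Then $\varphi(A)$ is a $k$-chain, and $|G:\varphi(A_i)|=|G:A_i\ker\varphi|\le|G:A_i|$. By minimality, $\varphi(A)$ is also cheapest and $\ker\varphi\subseteq A_i$ for all $i$. Therefore
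$$
\varphi^{-1}(H)\subseteq\varphi^{-1}(\varphi(A_{k-1}))=A_{k-1}.
$$
As $A$ was arbitrary, $\varphi^{-1}(H)\subseteq H$. These two subgroups have the same finite index, so they coincide, and $\varphi(H)=H$. ∎

**Remark 1.** Inequality (2) implies (1), so the theorem contains the main theorem of [KlM09] in full. For $n=1$ this is trivial. Otherwise $l=\log_2n\ge1$, and $tl\le2^{t-1}l\le f^{t-1}(l)$, because $f(x)\ge2x$ for $x\ge1$.

**Remark 2.** If no estimate is wanted, even the lemma can be omitted. Among all tuples $(X_1,\dots,X_t)$ of normal finite-index subgroups with $w(X_1,\dots,X_t)=1$, take one whose sequence of indices is lexicographically least. It is unique. Indeed, if another such tuple $(Y_1,\dots,Y_t)$ first differed from it at place $i$, then by 1) and 2) the tuple
$$
(X_1,\dots,X_{i-1},\ X_iY_i,\ X_{i+1}\cap Y_{i+1},\dots,X_t\cap Y_t)
$$
would be better. Surjective endomorphisms preserve the equation and do not increase indices, so they fix the chosen tuple. Thus $X_1\cap\dots\cap X_t$ is the required subgroup. (Taking a product in one place and intersections in the others is the device of the lemma in [KlM09].)

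**Remark 3.** For every $w$, equality in (2) is unavoidable in some group whenever $n$ is an odd prime $p$. Take the free associative $\mathbb F_p$-algebra with unit on $y_1,\dots,y_t$, and factor out all monomials with a repeated letter. The elements $1+y_i$ generate a finite $p$-group $G$. The linear part is a homomorphism $\lambda$ from $G$ onto $V=\langle y_1,\dots,y_t\rangle\cong\mathbb F_p^t$. Since $G$ has $t$ generators, $\ker\lambda$ is its Frattini subgroup.

Monomials of degree greater than $t$ vanish, so
$$
w(g_1,\dots,g_t)=1+\widetilde w(\lambda(g_1),\dots,\lambda(g_t)),
$$
where $\widetilde w$ is the Lie commutator with the same brackets as $w$. The monomial $y_1\cdots y_t$ has coefficient $1$ in $\widetilde w(y_1,\dots,y_t)$, so the identity fails in $G$. It holds in the normal subgroup $\lambda^{-1}(\langle y_2,\dots,y_t\rangle)$ of index $p$, because a monomial of degree $t$ in $t-1$ letters is zero.

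Permutations and sign changes of the $y_i$ induce automorphisms of $G$ and act irreducibly on $V$. Hence every proper characteristic subgroup lies in $\ker\lambda$, which has index $p^t$.

**Remark 4.** The proof uses none of the following results, but several of its ideas come from them. Minimising a product of indices goes back to Chermak and Delgado [ChD89]. Seeking symmetry in an optimal filtration is Kempf's idea [Ke78], and the operation in the lemma is the usual sum of two filtrations (see, e.g., [Co18]).

The number $\inf_k k^{-1}\log c_k$ is an analogue of Derksen's $G$-stable rank [De22]. Using that rank and Kempf's theorem, Kazhdan and Polishchuk [KP21] obtained the closest relative of (2) that we know. They showed that if a hypersurface of degree $d$ over a perfect field contains a linear subspace of codimension $r$ over the algebraic closure, then it contains one of codimension at most $dr$ over the ground field.

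The counterpart of (2) for sets is due to Klyachko and Luneva [KlL19]. Polishchuk and Ryan [PR26] apply minimisation in modular lattices to the related problem of almost invariant subspaces.
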